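\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\od}{od}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\kos}[2]{\langle #1,\,#2\rangle}

\begin{document}
\parindent0em
\setlength\parskip{.1cm}
\title{On the Rasmussen invariants of Whitehead doubles}
\author{Claude}
\date{Autonomous unpublished manuscript}

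\begin{abstract}
Over a field $\F$, the Rasmussen invariant of the $t$-twisted Whitehead double of a knot $K$ drops from $2$ to $0$ at a single value $t=\vartheta^\F(K)$. We prove the sharp bound $|\vartheta^\F(K)|\leq 4g_4(K)$ in characteristic $2$, which answers a question of Lewark and Zibrowius, and the sharp bound $|\vartheta^\F(K)|\leq 3g_4(K)$ otherwise. We also prove their conjectured satellite formula, and determine $\vartheta^\F$ for all alternating knots and all fields. The main tool is an invariant from $2$-coloured Khovanov homology, whose version over $\Z$ is an analogue of Sch\"utz's integral Rasmussen invariant.
\end{abstract}

\maketitle

\section{Introduction}

Let $W_t(K)$ be the $t$-twisted positive Whitehead double of a knot $K$, and let $s^\F$ be the Rasmussen invariant \cite{Ras10} over a field $\F$. By work of Livingston and Naik \cite{LN} there is an integer $\vartheta^\F(K)$ with
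\[
s^\F(W_t(K))=2 \mbox{ for } t<\vartheta^\F(K), \hspace{1cm} s^\F(W_t(K))=0 \mbox{ for } t\geq\vartheta^\F(K).
\]
They bound it by Thurston--Bennequin numbers, which are not controlled by the genus. For the Ozsv\'ath--Szab\'o invariant the corresponding integer is $2\tau(K)$ by Hedden \cite{Hed}. It is therefore at most twice the slice genus $g_4(K)$, and for alternating knots it is given by the signature $\sigma(K)$. Hedden and Ording \cite{HO} discovered that $s^\Q$ behaves differently.

Lewark and Zibrowius \cite{LZ} showed that $\vartheta^{\F_2}$ is a concordance homomorphism independent of $s^{\F_2}$, and calculated many values by computer. For example, the right-handed trefoil has $\vartheta^\Q=3$ and $\vartheta^{\F_2}=4$. They ask whether $|\vartheta^{\F_2}|/4$ is a lower bound for the slice genus. We answer this question, and find the best constant in every characteristic.

\begin{theorem}\label{thm:genus}
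Let $K$ be a knot. Then
\[
|\vartheta^{\F_2}(K)|\leq 4g_4(K), \hspace{1cm} |\vartheta^{\F}(K)|\leq 3g_4(K) \mbox{ if } \chr(\F)\not=2.
\]
Furthermore, if $K$ bounds a smooth, connected, possibly non-orientable surface $\Sigma\subset B^4$, and $e$ is the framing of $K$ which extends to a nowhere zero normal field on $\Sigma$, then $|\vartheta^{\F_2}(K)-e|\leq 2b_1(\Sigma)$.
\end{theorem}

By a {\em pattern} we always mean a knot $P$ in the solid torus which meets a meridian disc in two points of opposite sign. We write $P_t$ for $P$ with $t$ right-handed full twists added, and $U$ for the unknot.

\begin{theorem}\label{thm:satellite}
For every field $\F$, knot $K$ and pattern $P$ we have
\[
s^\F(P(K))=s^\F(P_{-\vartheta^\F(K)}(U)).
\]
Moreover, $\vartheta^\F$ is a concordance homomorphism.
\end{theorem}

In characteristic $2$ this is the main result of \cite{LZ}, which we use. In the other characteristics it is conjectured there, with the expectation that the proof by multicurves will carry over. Multicurves over arbitrary fields have since been studied further in \cite{KWZ26}, so such a proof may now be possible. We give a direct one. Together with the next result it reduces the Rasmussen invariants of all these satellites of alternating knots to those of the twisted patterns.

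\begin{theorem}\label{thm:alternating}
Let $K$ be an alternating knot. Then
\[
\vartheta^{\F_2}(K)=-2\sigma(K), \hspace{1cm} \vartheta^\F(K)=-\tfrac{3}{2}\sigma(K) \mbox{ if } \chr(\F)\not=2.
\]
The first formula also holds for quasi-alternating knots.
\end{theorem}

In particular, the torus knots $T(2,2g+1)$ attain both genus bounds of Theorem \ref{thm:genus}.

We use an invariant whose version over $\Z$ is modelled on Sch\"utz's integral invariant $s^\Z$ \cite{Sch}. He takes a generator of the reduced Bar-Natan homology over $\Z$ and records which of its multiples can be represented at each filtration level. Such a representative gives an inequality over a field, and the mirror knot gives the opposite one. We do the same in $2$-coloured Khovanov homology, with the quantum filtration replaced by the powers of a periodicity operator $u$. The result is a submodule $I_\Z(K,t)\subset\Z[u^{\pm1}]$. Our main new construction is a map for band moves which becomes an equivalence once $u$ is inverted. As this works over $\Z$, we also control $s^\Z$, which is not determined by the invariants over fields \cite[Thm.1.1]{Sch}.

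\begin{theorem}\label{thm:integral}
Let $K$ be a knot. Then $s^\Z(W_t(K))=2$ for $t<-4g_4(K)$, and $s^\Z(W_t(K))=0$ for $t\geq 4g_4(K)$. In particular, these knots have graded length $0$.
\end{theorem}

Section 2 sets up the complex of a doubled link. In Section 3 we define the integral invariant and relate it to satellites. Section 4 treats mirror knots and proves Theorem \ref{thm:satellite}. Section 5 constructs the maps for band moves and proves Theorems \ref{thm:genus} and \ref{thm:integral}. The computations for Theorem \ref{thm:alternating}, all done by hand, are in Section 6.

\section{The Bar-Natan complex of a doubled link}

Let $\K$ be $\Z$ or a field, $R=\K[H]$, and $p(X)=X^2-HX$. We use the Frobenius algebra $A=R[X]/(p(X))$ with $\Delta(1)=X\otimes1+1\otimes X-H$, and Bar-Natan's complexes of oriented tangles \cite{BN} over the corresponding dotted cobordisms. Degrees are written $(h,q)$, and $\{i,j\}$ raises them by $(i,j)$. Both $X$ and $H$ have degree $(0,-2)$, and we put $\delta=q/2-h$. Recall that a dot $X$ before a crossing is homotopic to $H-X$ after it.

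We adjoin a scalar $u$ of degree $(-2,-4)$. For a complex $C$ over $\K[u]$ we write $\hat C=C[u^{-1}]$, and $\hat H(C)$ for its homology. A {\em $u$-equivalence} is a homogeneous $\K[u]$-linear chain map which becomes a homotopy equivalence after inverting $u$.

Let $\one$ be the tangle of two vertical strands, $E$ the other crossingless matching, and $S$ the saddle in either direction. Using dots at the four ends, put
\[
x=X_{NW}-X_{SW},\hspace{0.7cm} y=X_{NW}+X_{SE}-H,\hspace{0.7cm} z=X_{NW}-X_{NE}.
\]
Then $x=0$ on $\one$ and $z=0$ on $E$. On both, $S^2=y$ and $x+y+z=2X_{NW}-H$. Define
\[
\cP=\Big(\one\{-3,-4\}\stackrel{S}{\longrightarrow}E\{-2,-3\}\stackrel{x}{\longrightarrow}E\{-1,-1\}\stackrel{S}{\longrightarrow}\one\Big),
\]
with one further arrow $u\cdot\id$ from the first term to the last. We call the terms $\mathsf{a},\mathsf{b},\mathsf{c},\mathsf{d}$, and think of $\cP$ as pointing upwards. Reversing the direction changes the sign of $x$, or equivalently of $u$.

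This is Hogancamp's model \cite{Hog} for the Cooper--Krushkal projector \cite{CK}. Indeed, cancelling all arrows $u^j\mathsf{a}\to u^{j+1}\mathsf{d}$ gives an equivalence over $R$
\begin{equation}\label{eq:periodic}
\cP\simeq\Big(\cdots\stackrel{x}{\longrightarrow}E\{-3,-5\}\stackrel{-y}{\longrightarrow}E\{-2,-3\}\stackrel{x}{\longrightarrow}E\{-1,-1\}\stackrel{S}{\longrightarrow}\one\Big).
\end{equation}
Likewise $\hat\cP$ becomes the periodic complex with terms $E\{j,2j+1\}$, $j\in\Z$. The map $\cP\to\hat\cP$ is then the identity in negative degrees and $-S$ in degree $0$. Let $F$ be the subcomplex formed by the last three terms of (\ref{eq:periodic}). It is well known that $F\{2,4\}$ is the complex of a left-handed full twist on two oppositely oriented strands.

\begin{lemma}\label{lm:basic}
\begin{enumerate}
\item The maps $x$ and $y$ are null-homotopic on $\cP$.
\item Capping off either end of $\cP$ gives a contractible complex. Hence adding a left-handed full twist to $\cP$ gives $\cP\{2,4\}$.
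\item The dual of $\cP$ is $\cP\{3,4\}$ with its direction reversed.
\end{enumerate}
\end{lemma}

\begin{proof}
A homotopy for $x$ is $\id\colon\mathsf{c}\to\mathsf{b}$. A homotopy for $y$ has the components $S\colon\mathsf{b}\to\mathsf{a}$, $S\colon\mathsf{d}\to\mathsf{c}$ and $-u\colon\mathsf{b}\to\mathsf{c}$. After capping and delooping there are six terms, and each of $S,x,S$ contains an isomorphism which cancels two of them. Dualizing transposes the four arrows, and the sign rule changes the sign of $x$ relative to the other three.
\end{proof}

Let $L$ be a framed oriented link with some marked points. Take a diagram with the blackboard framing, thicken it to a ribbon, and form the boundary of the ribbon with its boundary orientation. Insert $\cP$ at each marked point, pointing along $L$. This gives a finitely generated free complex $C(L)$ over $R[u]$. Note that all markings share the same scalar $u$. Lemmas \ref{lm:slide} and \ref{lm:twice} below are $u$-linear versions of results in \cite{Hog}.

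\begin{lemma}\label{lm:slide}
Sliding a marking through a crossing gives a local $\K[u]$-linear homotopy equivalence. Hence the homotopy type of $C(L)$ is an invariant of the marked framed link.
\end{lemma}

\begin{proof}
We may take $\K=\Z$. For $T\in\{\one,E\}$ let $\Phi(T)$ and $\Phi'(T)$ be the complexes of the doubled crossing with $T$ inserted before and after it. Isotopies give equivalences $f_T\colon\Phi(T)\to\Phi'(T)$, with $f_\one=\id$. Braids act invertibly, so the homology of $\Hom(\Phi(T),\Phi'(T'))$ is $\Hom(T\sqcup\one,T'\sqcup\one)$, in homological degree $0$.

For $T\not=T'$ this group is infinite cyclic in $q$-degree $-1$, and both $f\Phi(S)$ and $\Phi'(S)f$ generate it. Choose the sign of $f_E$ so that they agree for $S\colon\one\to E$. Moving dots to the ends of the ribbon shows that $f$ commutes with $x$ and $y$ up to homotopy. Since $S^2=y\not=0$, the signs then also agree for $S\colon E\to\one$.

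Choose homotopies for the three squares. The obstructions to completing them to a chain map at $u=0$ lie in homological degrees $-1$ and $-2$ of the morphism complexes, so they vanish. The resulting map is triangular, and hence an equivalence. It commutes with the arrow $u$, since this arrow runs from the first term to the last and $f_\one=\id$.
\end{proof}

\begin{lemma}\label{lm:unknot}
Let $U$ have framing $0$ and one marking. Then $H^i(C(U))=0$ for odd $i$, and $H^i(C(U))\to\hat H^i(C(U))$ is bijective for $i<0$ and surjective for $i=0$.
\end{lemma}

\begin{proof}
By (\ref{eq:periodic}) the complex is $\cdots\to A\xrightarrow{H-2X}A\xrightarrow{0}A\xrightarrow{\Delta}A\otimes A$. Both $H-2X$ and $\Delta$ are injective, and the multiplication $A\otimes A\to A$ is surjective.
\end{proof}

To calculate with $\hat\cP$ we use the Koszul factorizations of Khovanov and Rozansky \cite{KR}. For elements $a,b$ of a commutative ring, let $\kos{a}{b}$ be free on an even generator $1$ and an odd generator $\theta$, with $d\theta=a$ and $d1=b\theta$. On a tensor product of factors $\kos{a_i}{b_i}$ we have $d^2=\sum a_ib_i$, the {\em potential}. Put $w=-u^{-1}$ and
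\[
\rho(X,X';w)=\kos{X'-X}{w(X+X'-H)},
\]
with $\theta$ of degree $(-1,-2)$. Its potential is $w(p(X')-p(X))$. Cancelling the arrow $u$ identifies $\hat\cP$ with $\rho(X,X';w)$ on $E\{-1,-1\}$, where $X$ and $X'$ are the dots on the lower and upper arc. The following rules are from \cite{KR}.

\begin{lemma}\label{lm:koszul}
\begin{enumerate}
\item Let $(a_i)$ and $(a_i')$ be bases of the same direct summand of the linear forms in variables $X_j$, and let all $b_i,b_i'$ be $w$ times linear forms in the $X_j$ and $H$. If $\sum a_ib_i=\sum a_i'b_i'$ as polynomials, then $\bigotimes\kos{a_i}{b_i}\cong\bigotimes\kos{a_i'}{b_i'}$, preserving degrees.
\item Suppose that $\kos{f}{g}\otimes N$ is a Koszul factorization over $B[Y]$ with potential $0$, and $f$ is monic in $Y$. Then the projection to $N/fN$ is a homotopy equivalence over $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), a linear change of the $\theta_i$ gives $a_i=a_i'$. Then $b_i-b_i'=\sum_j\lambda_{ij}a_j$ for an alternating matrix $(\lambda_{ij})$ over $w\K$, and we conjugate by $\prod_{i<j}(1+\lambda_{ij}\theta_i\theta_j)$. In (2) the projection splits as a map of $B$-modules, and its kernel $\kos{1}{fg}\otimes N$ is contractible.
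\end{proof}

\begin{lemma}\label{lm:twice}
Two consecutive copies of $\cP$ pointing in the same direction are homotopy equivalent over $\K[u]$ to $\cP\otimes\Psi$, where $\Psi=\K\oplus\K\{-3,-4\}$.
\end{lemma}

\begin{proof}
Take $\K=\Z$. By Lemma \ref{lm:basic}(2) we can cancel the terms $\mathsf{b},\mathsf{c}$ of the first copy. This leaves the cone of a map $\varphi\colon\cP\to\cP$ of degree $(-2,-4)$.

The complex $\Hom(E,\cP)$ is acyclic, and $\Hom(\one,\cP)=C(U)\{0,-2\}$. So the kernel of the restriction $\Hom(\cP,\cP)\to\Hom(\mathsf{d},\cP)$ has the homology of $\Hom(\mathsf{a},\cP)$, which lies in odd degrees. In degree $(-2,-4)$ the homology of $\Hom(\mathsf{d},\cP)$ is generated by $u$ times the inclusion. Hence $\varphi\simeq nu\cdot\id$ for some $n\in\Z$.

If $n\not=0$, the unknot with two markings has $\hat H=0$ over $\Q$. But its localized complex is
\[
\kos{a}{wb}\otimes\kos{-a}{wb}\cong\kos{0}{wb}\otimes\kos{-a}{0}
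\]
over $(A\otimes A)[u^{\pm1}]$, with $a=X_2-X_1$ and $b=X_1+X_2-H$. This is an ordinary Koszul complex on $a$ and $b$. These generate a proper ideal, so it is not acyclic.
\end{proof}

\section{An integral invariant of framed knots}

From now on links have a basepoint, placed on the left-hand strand of the ribbon, and all isotopies, slides and bands avoid it. Setting the dot at the basepoint equal to $H$ gives the reduced complex $\tilde C(L)$. We put
\[
M(L)=\tilde C(L)/H\tilde C(L).
\]
For a knot $K$ with framing $t$ and one marking we write $\tilde C(K,t)$ and $M(K,t)$. Here we can take the basepoint to be the north-west end of the marking.

Replacing the marking by $E$ cuts the ribbon into a disc, whose boundary is an unknot. Its reduced homology is $R$, in degree $(0,0)$, and $x$ and $y$ act on it by $0$ and $H$. The periodic description of $\hat\cP$ therefore shows that $\hat H^i(\tilde C(K,t))$ is $\K$ for even $i$ and $0$ for odd $i$, and that
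\[
\hat H^i(M(K,t))\cong\K \mbox{ for all } i, \mbox{ with } \delta=1/2.
\]
Let $\eta$ be the coefficient of $H$ in the differential of $\tilde C(K,t)$. It induces a $u$-linear operator of degree $(1,2)$ on the homology of $M(K,t)$, which maps $\hat H^i$ isomorphically onto $\hat H^{i+1}$ for odd $i$.

\begin{definition}
Let $\gamma$ be a generator of $\hat H^0(M(K,t))$. We set
\[
I_\K(K,t)=\{f\in\K[u^{\pm1}]\mid f\gamma \mbox{ is in the image of } H^\ast(M(K,t))\}.
\]
\end{definition}

This is a graded $\K[u]$-module. Over $\Z$ it amounts to an ascending chain of subgroups of $\Z$, like the chain from which $s^\Z$ is read off in \cite[\S 4]{Sch}.

\begin{lemma}\label{lm:concordance}
We have $I_\K(K,t-1)=u^{-1}I_\K(K,t)$ and $1\in I_\K(U,0)$. Furthermore, $I_\K(K,t)$ only depends on $t$ and the concordance class of $K$.
\end{lemma}

\begin{proof}
Lemma \ref{lm:basic}(2) gives $M(K,t-1)\simeq M(K,t)\{2,4\}$, and the claim for $U$ follows as in Lemma \ref{lm:unknot}. Cut a concordance along an arc of basepoints and double it. This gives a map of degree $(0,0)$ between the complexes of the doubled long knots. Closed up with $E$ it is induced by a concordance between unknots. On reduced homology it is therefore multiplication by an element of $\K$, which is a unit by \cite[\S 2]{LS}. Closed up with $\cP$ it thus induces an isomorphism on $\hat H$. This gives one inclusion, and the reversed concordance gives the other.
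\end{proof}

Recall that a graded map of reduced complexes over $R$ becomes a filtered map of the complexes in \cite{Sch} when we set $H=1$. For a knot the homology at $H=1$ is $\K$.

\begin{proposition}\label{prp:satellite}
Let $n\in\K\cap I_\K(K,t)$, and let $P$ be a pattern. Then there is a chain map of degree $(0,0)$ from the reduced Bar-Natan complex of $P(U)$ to that of $P_t(K)$, which at $H=1$ induces multiplication by a divisor of $n$ on homology.
\end{proposition}

\begin{proof}
We have $nu\in I_\K(K,t+1)$. On $\tilde C(K,t+1)$ we have $z\simeq H$ by Lemma \ref{lm:basic}(1), so $M(K,t+1)\simeq\Cone(z)$. Hence $nu\gamma$ comes from a cycle $c$ of degree $(-2,-3)$ in this cone. Use the model (\ref{eq:periodic}). The quotient of the cone formed by the terms outside $F$ only has homology in degrees $\leq-3$, so we may assume that $c$ lies in the part given by $F$. Its component in the first term of $F$, in the target copy of the cone, is $n$ times a generator of the homology of the unknot.

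Let $T$ be $F\{2,4\}$ composed with the doubled long knot of framing $t+1$. This is a complex for the doubled long knot of framing $t$. As $\Hom(\one,T)$ is the reduced closure of $T$ shifted by $\{0,-1\}$, we can regard $c$ as a chain map
\[
f\colon\one\to\Cone(z\colon T\to T)
\]
of degree $(0,0)$. Now glue on the tangle of $P$. It has an arc joining the two upper ends of $T$, which passes through crossings an even number of times. So $z\simeq0$ on the complex of $P_t(K)$, and the cone retracts onto that complex. Our map is $f$ followed by this retraction.

At $H=1$ the dots at the four ends are commuting idempotents. Let $\one_+$ and $T_+$ be the summands on which they all equal $1$. The four dots are homotopic on the satellites, so these summands carry their homology. Since $T$ has no closed components, $T_+$ is equivalent to its coloured oriented smoothing \cite{BNM}, and hence to $\one_+$. The endomorphism ring of $\one_+$ is $\K$. So $f$ acts on $\one_+$ by a scalar $m$, and our map acts on homology by $m$, up to a unit. Finally, $z=0$ on $E$, so the projection to the first term of $F$ only sees the part of $c$ in $T_+$. Hence $m$ divides $n$.
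\end{proof}

\begin{corollary}\label{cor:lower}
Let $\F$ be a field. If $u^k\in I_\F(K,t)$, then $\vartheta^\F(K)\geq t-k$.
\end{corollary}

\begin{proof}
We have $1\in I_\F(K,t-k)$, so $s^\F(W_{t-k-1}(K))\geq s^\F(W_{-1}(U))=2$.
\end{proof}

\section{The mirror knot}

In this section $\F$ is a field of characteristic different from $2$. Let $\ev(K,t)$ and $\od(K,t)$ be the largest even and odd $i$ for which $H^i(M(K,t))\to\hat H^i(M(K,t))$ is non-zero. Duality exchanges the roles of these two numbers, so we have to compare them.

We do this with the differential of degree $(3,6)$ which comes from matrix factorizations. It goes back to Rasmussen \cite{Ras15} and Ballinger \cite{Bal}, and the idea of using these factorizations to restrict the invariants of four-ended tangles is due to Kotelskiy, Watson and Zibrowius \cite{KWZ22}. We include the construction, since we need it to be $u$-linear.

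\begin{proposition}\label{prp:three}
We have $\ev(K,t)\geq\od(K,t)+3$.
\end{proposition}

\begin{proof}
Replace $X$ by $X-H/2$. The summand of $\tilde C(K,t)$ at a smoothing with $k$ circles is then, apart from the scalar $u$,
\begin{equation}\label{eq:vertex}
\F[Y_1,\ldots,Y_k]/(Y_i^2-Y_1^2),
\end{equation}
where $Y_1=H/2$ belongs to the based circle. A merge is the quotient map, a split is multiplication by $Y_i+Y_j$, and $M(K,t)$ is obtained by setting $Y_1=0$.

{\em The factorization.} Let $\Gamma$ be the connected four-valent plane graph whose vertices are the crossings of the doubled diagram and the marking. Let $n$ be the number of vertices. Orient $\Gamma$ as the boundary of the black regions of a checkerboard colouring, so that the north-west edge at the marking is outgoing. Let $Q$ be the polynomial ring on $H^1(\Gamma;\F)\cong\F^{n+1}$. It is generated by one linear form for each edge. At a vertex call these $X_1,\ldots,X_4$, clockwise from an outgoing edge, which at the marking is the north-west one. Then $X_1+X_3=X_2+X_4$, and we put
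\[
x=X_1-X_4,\hspace{0.7cm}y=X_1+X_3,\hspace{0.7cm}z=X_1-X_2.
\]
As $3xyz=X_1^3+X_3^3-X_2^3-X_4^3$, the sum of $xyz$ over all vertices vanishes over $\Z$, and hence in $Q$.

Assign $N_\one=\kos{x}{yz}$ and $N_E=\kos{z}{xy}$ to the two smoothings of a vertex. The formulas $\theta\mapsto1$, $1\mapsto-y\theta$ define odd chain maps $S$ in both directions, with $S^2=-y$. Let
\[
N_+=(N_\one\stackrel{S}{\longrightarrow}N_E),\hspace{1cm}N_-=(N_E\stackrel{S}{\longrightarrow}N_\one).
\]
To a crossing we assign the one which starts with its $0$-smoothing. Define $\omega$ on $N_\one$ by $1\mapsto\theta$, $\theta\mapsto0$, so that $d\omega+\omega d=x$. The four maps
\[
x\colon N_E\to N_E,\quad u\colon N_\one\to N_\one,\quad -S\omega\colon N_\one\to N_E,\quad -\omega S\colon N_E\to N_\one
\]
form a chain map $\alpha\colon N_+\to N_-$, and to the marking we assign $\Cone(\alpha)$. The tensor product over all vertices is a $\Z/2\Z$-graded complex $N$ over $Q[u]$.

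{\em The homology at a smoothing.} A smoothing with $k$ circles contributes a product $\bigotimes_v\kos{a_v}{b_v}$. The linear forms $a_v$ cut out the subspace $V\subset H_1(\Gamma;\F)$ spanned by the circles. So the map $\theta_v\mapsto a_v$ has a kernel of dimension $k-1$. Differentiating $\sum a_vb_v=0$ at the points of $V$ shows that $\sum (b_v|V)\,\theta_v$ takes its values in this kernel. Change the basis $(\theta_v)$ and apply Lemma \ref{lm:koszul}(2) to the $n+1-k$ independent linear forms. This leaves a Koszul complex over $\F[Y_1,\ldots,Y_k]$ on $k-1$ quadrics with the same span as the $b_v|V$.

Now $b_v|V=Y_i^2-Y_j^2$, where $i$ and $j$ are the circles at $v$, and $\Gamma$ is connected. So the quadrics form a regular sequence, and the homology is (\ref{eq:vertex}), in parity $k-1$.

The maps induced by $S$ are homogeneous and $Q$-linear. For a split, the image of $1$ is annihilated by $Y_i-Y_j$, so it is a multiple of $Y_i+Y_j$. From $S^2=-y\not=0$ we see that splits and merges are non-zero scalar multiples of the usual ones. In the cube of smoothings of all $n$ vertices, the composite along any two consecutive edges is non-zero. So the scalars form a multiplicative cocycle on the cube, and we can remove them by rescaling. Taking homology at each smoothing thus turns $N$ into $\tilde C(K,t)$, possibly with $u$ replaced by $-u$, which does not affect the statement.

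{\em Acyclicity.} Write $1,\theta$ and $1',\theta'$ for the generators of $N_\one$ and $N_E$ at the marking. Then $N_+$ retracts onto the span of $1$ and $z\theta-\theta'$, a copy of $\kos{xz}{y}$. Also, $N_-$ is equivalent to its quotient by $\theta'$ and $d\theta'=z1'+1$. In this quotient
\[
\alpha(1)=-(1+uz)1',\hspace{1cm}\alpha(z\theta-\theta')=(1+uz)\theta.
\]
So $\Cone(\alpha)$ is equivalent to the cone of $1+uz$ on $\kos{xz}{y}$. Now set the variable at the basepoint equal to $0$. Then $x+y+z=0$, so $z^2=-xz-yz$ is null-homotopic, and $1+uz$ is an equivalence. Hence $N$ becomes acyclic.

{\em The differential.} The modules (\ref{eq:vertex}) are free over $\F[Y_1]$. So homological perturbation, using retractions over $\F$ at each smoothing, gives an acyclic $u$-linear differential $D=D_1+D_3+\cdots$ on $M(K,t)$. Here $D_i$ raises $h$ by $i$, and $D_1$ is the given differential. Even $i$ do not occur, since the parity of the homology agrees with that of $h$, up to a constant.

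Give the edge variables degree $-2$, each $\theta$ degree $1$, and $u$ degree $2$. Shift a smoothing which carries $\{i,j\}$ in $\tilde C(K,t)$ by $j-3i$. Then the differential of $N$ has degree $-3$, and the induced grading on $M(K,t)$ is $q-3h$ up to a constant. So $D_i$ changes $\delta$ by $(i-3)/2$.

Invert $u$ and filter by $h$. This filtration is finite in each degree $q-3h$. As $\hat H(M(K,t))$ lies in a single $\delta$-grading, only $D_3$ can act in the remainder of the spectral sequence, so it acts acyclically. It is therefore bijective either on all odd degrees or on all even degrees. The second case gives $\od\geq\ev+3$, whereas $\eta$ gives $\ev\geq\od+1$. So the first case holds, and $\ev\geq\od+3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:satellite}]
By \cite[Thms.1.1, 1.2]{LZ} we may assume $\chr(\F)\not=2$. Put $m=\ev(K,0)/2$, so that $1\in I_\F(K,m)$. Let $\overline K$ be the mirror knot. By Lemma \ref{lm:basic}(3), the $\F[u]$-dual of $M(K,0)$ is $M(\overline K,0)\{3,4\}$ with the sign of $u$ changed. Modulo torsion, the homology of $M(K,0)$ is free over $\F[u]$ on generators in degrees $\ev(K,0)$ and $\od(K,0)$. Hence
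\[
\ev(\overline K,0)=-\od(K,0)-3\geq-2m,
\]
and $1\in I_\F(\overline K,-m)$. Proposition \ref{prp:satellite} gives $s^\F(P(U))\leq s^\F(P_m(K))$. Applied to $\overline K$ and the mirror pattern, it gives the opposite inequality. As this holds for all $P$, we get $m=\vartheta^\F(K)$ and the formula.

Finally, $P(K\# J)$ is a satellite of $K$ whose pattern is $P$ with $J$ tied into its two strands. Applying the formula twice gives $s^\F(P(K\# J))=s^\F(P_{-\vartheta^\F(K)-\vartheta^\F(J)}(U))$, so $\vartheta^\F$ is additive. It is a concordance invariant by its definition.
\end{proof}

\section{Band moves}

Number four ribbon ends $1,2,3,4$ cyclically around a disc. Let $\cP_{ij}$ be a marked ribbon running from end $i$ to end $j$, and put
\[
G=\cP_{12}\otimes\cP_{34},\hspace{1cm}G'=\cP_{14}\otimes\cP_{32}.
\]
Let $X_i$ be the dot on the left-hand strand at end $i$.

\begin{proposition}\label{prp:local}
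\begin{enumerate}
\item If $2$ is invertible in $\K$, there is a $u$-equivalence $G\to G'$ of degree $(-3,-6)$.
\item For every $\K$ there is a $u$-equivalence of degree $(-4,-8)$
\[
\Cone(X_4-X_1\colon G\to G)\longrightarrow\Cone(X_4-X_3\colon G'\to G').
\]
\end{enumerate}
\end{proposition}

\begin{proof}
We first construct the maps with $u$ inverted. Then $G$ and $G'$ become
\[
\rho(X_1,X_2;w)\otimes\rho(X_3,X_4;w)\hspace{0.5cm}\mbox{and}\hspace{0.5cm}\rho(X_1,X_4;w)\otimes\rho(X_3,X_2;w)
\]
on the same tangle, which caps off each ribbon end. Their potentials agree as polynomials. Put $a=X_4-X_3$ and $b=X_4-X_1$. The cones in (2) add the factors $\kos{b}{0}$ and $\kos{a}{0}$. The three first entries are then in both cases a basis for the span of all $X_i-X_j$. So the cones are isomorphic by Lemma \ref{lm:koszul}(1), and we multiply the isomorphism by $u^2$.

For (1), put $r=X_2+X_4-X_1-X_3$ and $r'=X_1+X_2+X_3-X_4-H$. We have
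\[
rr'+2ab=p(X_2)+p(X_4)-p(X_1)-p(X_3).
\]
By Lemma \ref{lm:koszul}(1), the two complexes are isomorphic to $\kos{r}{wr'}\otimes\kos{a}{2wb}$ and $\kos{r}{wr'}\otimes\kos{b}{2wa}$. The formulas $1\mapsto\theta$, $\theta\mapsto-(2w)^{-1}$ give an odd isomorphism of degree $(-1,-2)$ between the second factors. We multiply it by $u$.

It remains to lift these maps, up to homotopy, to $\K[u]$. Let $Y=\Hom(G,G')$. By Lemma \ref{lm:basic}(3) this is the complex of the $0$-framed unknot with four markings, shifted by $6$ in homological degree. The markings point along $1\to4\to3\to2\to1$. By Lemma \ref{lm:twice}, $Y$ is therefore equivalent to a sum of copies of $C(U)$ with homological shifts $6,3,0$ and $-3$. By Lemma \ref{lm:unknot},
\begin{equation}\label{eq:range}
H^i(Y)\to\hat H^i(Y) \mbox{ is surjective for } i=-3 \mbox{ and bijective for } i<-3.
\end{equation}
This proves (1).

The morphism complex in (2) is a square of four copies of $Y$, with homological shifts $-1,0,0,1$ and edges $\pm a,\pm b$. The four dots lie on the same strand of the doubled unknot, so the edges are null-homotopic by Lemma \ref{lm:basic}(1). A triangular change of basis by these homotopies removes the edges, and leaves only a diagonal chain map $\kappa$. The two middle copies then split off, and their localized classes of degree $-4$ lift by (\ref{eq:range}). For the remaining summand $Y'$ we have an exact sequence
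\[
H^{-5}(Y)\longrightarrow H^{-4}(Y')\longrightarrow H^{-3}(Y)\stackrel{\kappa}{\longrightarrow}H^{-4}(Y).
\]
By (\ref{eq:range}) and the Four Lemma, $H^{-4}(Y')\to\hat H^{-4}(Y')$ is surjective. This proves (2).
\end{proof}

Given a band on a framed link, we can turn the framing at the two feet so that it extends to a normal field of the band. This gives a framing of the new link, and the framings extend over the cobordism. After an isotopy the two ribbons differ exactly as in $G$ and $G'$.

\begin{proposition}\label{prp:bands}
\begin{enumerate}
\item Let $K'$ be a knot obtained from the knot $K$ by two oriented band moves. Then $u^4I_\K(K,0)\subset I_\K(K',0)$. If $2$ is invertible in $\K$, then $u^3I_\K(K,0)\subset I_\K(K',0)$.
\item Let $(K',t')$ be a framed knot obtained from $(K,t)$ by one non-orientable band move. Then $u^2I_{\F_2}(K,t)\subset I_{\F_2}(K',t')$.
\end{enumerate}
\end{proposition}

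\begin{proof}
Write $M$ and $M'$ for the complexes of the two framed knots with one marking, and let $\Theta=\K\oplus\K\{-1,-2\}$.

In (1) the first band splits $K$ into a link $L$ with two components, and the second joins them. Apply Proposition \ref{prp:local} at the first band. This takes us from $K$ with two markings to $L$ with one marking on each component. Slide these markings to the feet of the second band, and apply Proposition \ref{prp:local} again. If $2$ is invertible, we get with Lemma \ref{lm:twice} a $u$-equivalence $M\otimes\Psi\to M'\otimes\Psi$ of degree $(-6,-12)$.

For general $\K$ we use the cones. On $M(L)$ both of them are, up to sign and homotopy, cones of the difference of the dots on the left-hand strands of the two components. Slides and isotopies commute with this map up to homotopy, since the dots can be moved out of their way. On a marked knot every dot is null-homotopic in the complex $M(\,\cdot\,)$, since $H$ and the dot at the basepoint vanish and $y\simeq0$. So the cones split there, and we get a $u$-equivalence $M\otimes\Theta\otimes\Psi\to M'\otimes\Theta\otimes\Psi$ of degree $(-8,-16)$.

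Over $\F_2$ the direction of a marking is irrelevant. So in (2) a single use of Proposition \ref{prp:local}(2) gives such a $u$-equivalence of degree $(-4,-8)$.

In each case the map has the degree of $u^k$, with $k$ as claimed, and hence preserves $\delta$. The two summands of $\Psi$ lie in different $\delta$-gradings on $\hat H$. So the component $M\to M'$, or $M\otimes\Theta\to M'\otimes\Theta$, between the first summands of $\Psi$ is an isomorphism on $\hat H$. Without $\Theta$ it sends $\gamma$ to a unit times $u^k\gamma$, and we are done. With $\Theta$ it sends $(\gamma,0)$ to $u^k(\lambda\gamma,\mu\gamma')$, where $\gamma'$ generates $\hat H^1(M')$ and $\lambda,\mu$ generate the unit ideal of $\K$. Let $f$ be in the module of $K$. Then $\lambda u^kf$ is in the module of $K'$, and applying $\eta$ to the second coordinate shows that $\mu u^{k-1}f$ is as well. Hence so is $u^kf$.
\end{proof}

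\begin{proof}[Proof of Theorem \ref{thm:genus}]
Let $\Sigma$ be a connected surface bounded by $K$. After an isotopy it consists of a slice disc for a knot $K_0$, then $b_1(\Sigma)$ band moves leading to a knot $K_1$, and then a concordance from $K_1$ to $K$, see \cite{KSS,Kam}. By the classification of surfaces we can slide and order the bands so that they come in pairs as in Proposition \ref{prp:bands}(1) if $\Sigma$ is orientable, and singly as in Proposition \ref{prp:bands}(2) if it is not.

By Lemma \ref{lm:concordance} we have $1\in I_\K(K_0,0)$. For an orientable surface of genus $g$ we get
\begin{equation}\label{eq:main}
u^{4g}\in I_\K(K,0), \hspace{0.7cm}\mbox{and}\hspace{0.7cm} u^{3g}\in I_\K(K,0) \mbox{ if $2$ is invertible.}
\end{equation}
For a non-orientable surface we get $u^{2b_1(\Sigma)}\in I_{\F_2}(K,e)$. Corollary \ref{cor:lower} now gives the lower bounds for $\vartheta^\F(K)$. The upper bounds follow from the mirror surface, since $\vartheta^\F(\overline K)=-\vartheta^\F(K)$. Note that $e=0$ if $\Sigma$ is orientable.
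\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:integral}]
Let $g=g_4(K)$. By (\ref{eq:main}) we have $1\in I_\Z(K,-4g)$ and $1\in I_\Z(\overline K,-4g)$. Apply Proposition \ref{prp:satellite} to both, and dualize the second map. We get filtered maps between the integral reduced complexes of
\[
W_{t+4g}(U)\longrightarrow W_t(K)\longrightarrow W_{t-4g}(U),
\]
which are isomorphisms on homology. The outer knots are alternating, so they have graded length $0$ by \cite[\S 4]{Sch}. Both have $s^\Z=2$ if $t<-4g$, and both have $s^\Z=0$ if $t\geq4g$. In these cases the three filtrations on homology agree.
\end{proof}

\section{Computations}

\subsection{Torus knots on two strands}

\begin{proposition}\label{prp:torus}
We have $\vartheta^{\F_2}(T(2,2n+1))\geq4n$ for all $n\geq0$. If $\chr(\F)\not=2$, there is a constant $c$ with $\vartheta^\F(T(2,2n+1))\geq3n-c$ for all $n\geq0$.
\end{proposition}

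\begin{proof}
The standard M\"obius band has $e=4n+2$, so the first claim follows from Theorem \ref{thm:genus}.

Now let $\chr(\F)\not=2$. Let $G$ consist of two parallel marked ribbons pointing upwards, and let $\beta$ be the positive crossing of these ribbons. Let $V$ be the crossingless tangle with two lower and four upper ends in which a cup joins the two middle ends, and $V^\ast$ its reflection. Let $\cP'$ be $\cP$ with $u$ replaced by $u/2$. Stacking from top to bottom, put
\[
Z=G\,V\,\cP'\,V^\ast G.
\]
If $\tau_j$ is the right-handed full twist on $j$ strands, then $\beta^2=(\tau_2^{-1}\otimes\tau_2^{-1})\tau_4$, and $\tau_4V$ is isotopic to $V\tau_2$. So Lemmas \ref{lm:slide} and \ref{lm:basic}(2) give
\begin{equation}\label{eq:eigen}
\beta^2Z\simeq Z\{2,4\}.
\end{equation}

We claim that $\hat G$ is a direct summand of $\hat Z$, up to homotopy and a shift. The tangle underlying $\hat Z$ has two lower arcs with dots $X_1,X_3$, two upper arcs with dots $X_2,X_4$, and two circles with dots $Y_1,Y_2$. Here the ribbons of $G$ run from $1$ to $2$ and from $3$ to $4$. The complex is
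\[
\rho(X_1,Y_1;w)\otimes\rho(X_3,Y_1;w)\otimes\rho(Y_1,Y_2;2w)\otimes\rho(Y_2,X_2;w)\otimes\rho(Y_2,X_4;w).
\]
Its potential does not involve the $Y_i$. By Lemma \ref{lm:koszul}(2) we may treat the $Y_i$ as polynomial variables if we add the factors $\kos{p(Y_i)}{0}$. By the same lemma we can then use the first and fourth factor to set $Y_1=X_1$ and $Y_2=X_2$. The added factors become $\kos{0}{0}$, and we are left with four copies of
\[
\rho(X_3,X_1;w)\otimes\rho(X_1,X_2;2w)\otimes\rho(X_2,X_4;w).
\]
By Lemma \ref{lm:koszul}(1) this is the cone of $X_4-X_1$ on $\hat G$. The cone splits, because $2X_i\simeq H$ on $\hat G$ for all $i$. This proves the claim.

Multiplying the projection by a power of $u$ gives a homogeneous chain map $Z\to G$ which has a homotopy section after inverting $u$. Compose with $\beta^{2n+1}$, close up, and pass to the reduced complexes at $H=0$. By (\ref{eq:eigen}) and Lemma \ref{lm:twice} we get maps
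\[
Z_1\{2n,4n\}\longrightarrow M(T(2,2n+1),2n+1)\otimes\Psi
\]
which are surjective on $\hat H$. Here neither the closure $Z_1$ of $\beta Z$ nor the degree of the map depends on $n$. Since $Z_1$ is finitely generated and free over $\F[u]$, it agrees with $\hat Z_1$ in all sufficiently low homological degrees. So there is a constant $c$ with $u^{c-n}\in I_\F(T(2,2n+1),2n+1)$ for all $n$. Now apply Corollary \ref{cor:lower}.
\end{proof}

\subsection{Alternating knots}

The next lemma is a variation of the squeezing argument for slice-torus invariants \cite{FLL}, which only needs torus knots on two strands.

\begin{lemma}\label{lm:squeeze}
Let $\phi$ be a real-valued concordance homomorphism with $|\phi|\leq g_4$. Assume that there is a constant $c$ with $\phi(T(2,2n+1))\geq n-c$ for all $n\geq0$. Then $\phi(K)=-\sigma(K)/2$ for every alternating knot $K$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be a connected plane bipartite graph with $v$ vertices and $m$ edges. Let $L(\Gamma)$ be the link with a Seifert disc at each vertex and a positive crossing at each edge. If $v>2$, some vertex has two consecutive edges which lead to distinct vertices. These have the same colour and lie on a common face, so an oriented band move merges them. We repeat this until two vertices remain, and add a crossing if $m$ is even. Thus $v-2+N-m$ oriented band moves lead from $L(\Gamma)$ to a knot $T(2,N)$. This also holds for $v=1$, with $N=1$.

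Now take an alternating diagram of $K$ with $n_\pm$ crossings of each sign and $O$ Seifert circles. Let $O_+$ be the number of components of the Seifert graph after deleting the negative edges. By \cite{Abe} and \cite{Ras10},
\[
-\sigma(K)=n_+-n_--O+2O_+-1.
\]
Since the diagram alternates, all positive crossings at a Seifert circle lie on the same side of it. So each of the $O_+$ components describes a link of the form $L(\Gamma)$. Keep $O_+-1$ negative crossings which connect these components, and remove the other $n_--O_++1$ by oriented band moves. The remaining negative crossings are nugatory, so we get a connected sum of these links. After turning over summands where necessary, this is again a link $L(\Gamma)$, with $v=O-O_++1$ and $m=n_+$. Counting the band moves from $K$ to $T(2,N)$ gives
\[
2\phi(K)\geq N-1-2c-(n_--O_++1)-(v-2+N-m)=-\sigma(K)-2c.
\]
Connected sums of copies of $K$, and their concordance inverses, are again alternating. Applying the inequality to them removes $c$ and gives equality.
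\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alternating}]
By Theorems \ref{thm:genus} and \ref{thm:satellite} and Proposition \ref{prp:torus}, Lemma \ref{lm:squeeze} applies to $\vartheta^{\F_2}/4$, and to $\vartheta^\F/3$ if $\chr(\F)\not=2$.

Let $L$ be quasi-alternating with resolutions $L_0$ and $L_1$. The double branched covers of the band moves $L_i\to L$ are $2$-handle cobordisms between rational homology spheres. Since $\det L=\det L_0+\det L_1$, one of them is positive definite and the other negative definite, compare \cite[\S 3]{OS}. By induction, a quasi-alternating knot $K$ bounds connected surfaces $\Sigma_\pm\subset B^4$ whose double branched covers have signature $\pm b_1(\Sigma_\pm)$. The Gordon--Litherland formula \cite{GL} gives $-2\sigma(K)=e_\pm\mp2b_1(\Sigma_\pm)$ for their framings $e_\pm$. By Theorem \ref{thm:genus},
\[
-2\sigma(K)=e_+-2b_1(\Sigma_+)\leq\vartheta^{\F_2}(K)\leq e_-+2b_1(\Sigma_-)=-2\sigma(K).\qedhere
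\]
\end{proof}

\begin{corollary}
Let $K$ be an alternating knot. Then $s^{\F_p}(W_t(K))=s^\Q(W_t(K))$ for all odd primes $p$ and all $t$, while $s^{\F_2}(W_t(K))\not=s^\Q(W_t(K))$ for exactly $|\sigma(K)|/2$ values of $t$.\hfill\qed
\end{corollary}

\begin{remark}
This agrees with the computer calculations in \cite[\S 6.2]{Sch}, although we do not determine the torsion orders predicted in \cite[Conj.6.1]{Sch}. For general knots, Theorem \ref{thm:genus} and the Gordon--Litherland formula show that $|\vartheta^{\F_2}(K)+2\sigma(K)|/4$ is a lower bound for the non-orientable slice genus, of the same form as those in \cite{OSS,Bal}. It equals $1$ for $T(3,4)$, which has $\vartheta^{\F_2}=8$ by \cite{LZ}.
\end{remark}

\end{document}
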